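\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mean}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Mean}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
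\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\tih}{\tilde{h}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}

\begin{document}

\title[Metastability for the disordered CWP model: a short proof]
{Metastability for the disordered Curie--Weiss--Potts model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Dubbeldam, Lenz Burnier, Pulvirenti and Slowik proved that the Curie--Weiss--Potts model with unbounded i.i.d.\ couplings is metastable under Metropolis dynamics. They also bounded the tails and moments of its mean transition time relative to the model without disorder. We give a short, self-contained proof of these results, for the same couplings and temperatures, with better constants in the tail and moment bounds. The main step applies a Poincar\'e inequality to the difference of the square roots of the two equilibrium potentials. We use no concentration inequality, no metastable partition and no information about saddle points.
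\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the couplings of a mean-field ferromagnet are replaced by i.i.d.\ random variables with the same mean, its exponentially long transition times are expected to change only by a random factor of order one. Bovier, Marello and Pulvirenti \cite{BMP21} proved this for the dilute Curie--Weiss model. Bovier, den Hollander, Marello, Pulvirenti and Slowik \cite{BdHMPS24} treated Ising models with general bounded couplings. Dubbeldam, Lenz Burnier, Pulvirenti and Slowik \cite{DLPS25} then compared the Curie--Weiss--Potts (CWP) model with its disordered version (DCWP), assuming only that the couplings have some exponential moment. This paper gives a simpler proof of the four main theorems of \cite{DLPS25}.

Like these works, we start from the potential-theoretic formula \cite{BEGK01,BdH15} that writes a mean transition time as a harmonic sum divided by a capacity. The harmonic sum is the harder part, because both the measure and the equilibrium potential $h$ in it are random. In \cite{DLPS25}, the only earlier proof we know of, the state space is cut into valleys and the sum is localised on some of them by the method of Schlichting and Slowik \cite{SS19}. This is done for each temperature regime in turn, on an event of high probability. The complementary event is estimated separately, and a concentration inequality for unbounded variables is developed to control the tails.

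We compare $h$ directly with the equilibrium potential $\tih$ of the CWP model. A harmonic sum is the squared $\ell^2$-norm of $\sqrt h$, and the Dirichlet energy of $\sqrt h$ exceeds the capacity by at most a logarithmic factor. A Poincar\'e inequality for $\sqrt h-\sqrt{\tih}$ therefore allows us to replace $h$ by $\tih$, with an error bound valid in all regimes and for every realisation of the couplings. What remains are averages with deterministic weights, whose positive and negative moments are bounded by Minkowski's inequality. The tail estimate then follows from Markov's inequality.

\subsection{The model}

Fix $q\ge2$ and $\beta>0$, and let $\cS_N=\{1,\dots,q\}^N$. The couplings $J=(J_{ij})_{1\le i<j<\infty}$ have law $\prob$. We write $\mean$ for the expectation and $\norm{Y}_p=\mean[\abs{Y}^p]^{1/p}$ for $p>0$.

\begin{assumption}\label{ass:J}
  The $J_{ij}$ are i.i.d.\ with mean $1$ and variance $v\in(0,\infty)$, and $\mean[\me^{\lambda J_{12}}]<\infty$ for all $\lambda$ in a neighbourhood of $0$.
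\end{assumption}

The DCWP (or \emph{quenched}) model and the CWP (or \emph{annealed}) model have the Hamiltonians
\[
  H_N(\sigma)=-\frac1N\sum_{1\le i<j\le N}J_{ij}\ind_{\{\sigma_i=\sigma_j\}},
  \qquad
  \widetilde H_N(\sigma)=-\frac1N\sum_{1\le i<j\le N}\ind_{\{\sigma_i=\sigma_j\}}.
\]
Write $\sigma\sim\eta$ if $\sigma$ and $\eta$ differ at exactly one site. The Metropolis chain jumps from $\sigma$ to each $\eta\sim\sigma$ with probability
\[
  \pi_N(\sigma,\eta)=(qN)^{-1}\me^{-\beta[H_N(\eta)-H_N(\sigma)]_+},
\]
and otherwise stays at $\sigma$. Its reversible probability measure is $\mu_N\propto\me^{-\beta H_N}$. We denote by $\Prob_\nu$ and $\Mean_\nu$ the law and expectation of the chain started from $\nu$, and by $\tau_\cA$ the first time $t\ge1$ at which it lies in $\cA$. A tilde marks the corresponding objects of the CWP model.

Let $\cP$ be the simplex of probability vectors in $\mathbb R^q$, with vertices $\delta_1,\dots,\delta_q$, and let $\cP_N=\cP\cap N^{-1}\mathbb Z^q$. If $L_N(\sigma)\in\cP_N$ is the vector of colour frequencies of $\sigma$, then $\widetilde H_N(\sigma)=\frac12-\frac N2\abs{L_N(\sigma)}^2$, where $\abs{\cdot}$ is the Euclidean norm.

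\subsection{Main results}

The free energy of the CWP model is the continuous function
\[
  F(x)=-\frac12\abs{x}^2+\frac1\beta\sum_{k=1}^q x_k\ln x_k,\qquad x\in\cP .
\]
Two inverse temperatures matter for us \cite{EW90,Le22}. Set
\[
  \psi(s)=\frac1s\ln\frac{1+(q-1)s}{1-s},\qquad
  \beta_1=\inf_{0<s<1}\psi(s),\qquad
  \beta_2=\frac{2(q-1)}{q-2}\ln(q-1),
\]
with $\beta_2=2$ when $q=2$. Ordered local minima of $F$ appear at $\beta_1$ and become global minima at $\beta_2$. \emph{We assume throughout that $\beta>\beta_1$.} Let $s_*$ be the largest solution of $\psi(s)=\beta$, and put
\[
  m_0=(1/q,\dots,1/q),\qquad m_i=(1-s_*)m_0+s_*\delta_i\quad(1\le i\le q).
\]
Let $\cI_\beta=\{0,\dots,q\}$ if $\beta<q$, and $\cI_\beta=\{1,\dots,q\}$ otherwise. For $i\in\cI_\beta$ choose a point $m_{i,N}\in\cP_N$ nearest to $m_i$. The \emph{metastable sets} are $\cM_{i,N}=L_N^{-1}(m_{i,N})$. They are disjoint for large $N$, and we call their union $\cM_N$.

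\begin{definition}[Metastability {\cite[Definition~1.1]{SS19}}]
  The chain is \emph{$\rho$-metastable} with respect to these sets if
  \begin{equation}\label{eq:rho}
    \varrho_N:=\abs{\cI_\beta}\,
    \frac{\max_{j\in\cI_\beta}\Prob_{\mu_N|\cM_{j,N}}\bigl[\tau_{\cM_N\setminus\cM_{j,N}}<\tau_{\cM_{j,N}}\bigr]}
         {\min_{\emptyset\ne\cX\subset\cS_N\setminus\cM_N}\Prob_{\mu_N|\cX}\bigl[\tau_{\cM_N}<\tau_\cX\bigr]}
    \;\le\;\rho ,
  \end{equation}
  where $\mu_N|\cX=\mu_N[\,\cdot\mid\cX]$.
\end{definition}

Let $\Phi(x,y)$ be the infimum of $\max_\gamma F$ over all continuous curves $\gamma$ from $x$ to $y$ in $\cP$, and set
\[
  k_1=\beta\min_{i,j\in\cI_\beta,\ i\ne j}\bigl(\Phi(m_i,m_j)-F(m_j)\bigr).
\]
The first two results are \cite[Theorems~1.7 and~1.9]{DLPS25}, with the same constant $k_1$.

\begin{theorem}[Metastability of the CWP model]\label{thm:cwp}
  We have $k_1>0$. For every $k<k_1$, the annealed chain is $\me^{-kN}$-metastable for all large $N$.
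\end{theorem}

\begin{theorem}[Metastability of the DCWP model]\label{thm:dcwp}
  For every $k<k_1$, $\prob$-almost surely, the quenched chain is $\me^{-kN}$-metastable for all large $N$.
\end{theorem}

We turn to transition times.

\begin{definition}\label{def:regimes}
  The pair $(\cA_N,\cB_N)$ is one of the following:
  \begin{enumerate}[(i)]
    \item $\cA_N=\bigcup_{i=1}^q\cM_{i,N}$ and $\cB_N=\cM_{0,N}$, for $\beta_1<\beta\le\beta_2$;
    \item $\cA_N=\cM_{0,N}$ and $\cB_N=\bigcup_{i=1}^q\cM_{i,N}$, for $\beta_2<\beta<q$;
    \item $\cA_N=\cM_{1,N}$ and $\cB_N=\bigcup_{i=2}^q\cM_{i,N}$, for $\beta>\beta_2$.
  \end{enumerate}
\end{definition}

The \emph{last-exit biased distribution} $\nu_{\cA,\cB}$ is the probability measure on $\cA$ proportional to $\mu_N(\sigma)\Prob_\sigma[\tau_\cB<\tau_\cA]$. The quantity of interest is
\[
  R_N=\frac{\Mean_{\nu_{\cA_N,\cB_N}}[\tau_{\cB_N}]}
           {\widetilde\Mean_{\tilde\nu_{\cA_N,\cB_N}}[\tau_{\cB_N}]} .
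\]

\begin{theorem}[Tail estimates]\label{thm:tail}
  In each case of Definition~\ref{def:regimes} and for every $s\ge\beta^2v/4$,
  \begin{equation}\label{eq:tail}
    \limsup_{N\to\infty}\prob\bigl[\abs{\ln R_N}>s\bigr]\le2\me^{-s^2/(\beta^2v)} .
  \end{equation}
\end{theorem}

\begin{theorem}[Moment estimates]\label{thm:mom}
  In each case of Definition~\ref{def:regimes}, for every $k\ge1/2$ and either sign,
  \begin{equation}\label{eq:mom}
    \me^{-\beta^2v/8}\le\liminf_{N\to\infty}\norm{R_N^{\pm1}}_k
    \le\limsup_{N\to\infty}\norm{R_N^{\pm1}}_k\le\me^{k\beta^2v/4}.
  \end{equation}
\end{theorem}

\begin{remark}
  These bounds contain \cite[Theorems~1.13 and~1.14]{DLPS25}. The first of those theorems asserts that, for $t>0$,
  \[
    \liminf_{N\to\infty}\prob\bigl[\me^{-t-\beta^2v/4}\le R_N\le\me^{t+\beta^2v/2}\bigr]
    \ge1-4\me^{-t^2/(8\beta^2v)} ,
  \]
  which follows from \eqref{eq:tail} with $s=t+\beta^2v/4$. The second is \eqref{eq:mom} for the plus sign and $k\ge1$, with the weaker bounds $\me^{-\beta^2v/4}$ and $\me^{k\beta^2v}$.
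\end{remark}

For the CWP model itself, sharp transition times are given in \cite{Le22} and mixing times in \cite{CDLLPS12,KL26}. Ising dynamics on the Erd\H{o}s--R\'enyi graph is studied by pathwise methods in \cite{dHJ21}, and couplings of product form are treated in \cite{BdHM22}.

\subsection{Methods and outline}

From now on we mostly omit the index $N$, and we take $N$ large. All error terms $o(\cdot)$ and $O(\cdot)$ are deterministic, and uniform in the configurations, points, sets and functions involved.

\subsubsection{Key notions of potential theory}

We recall, with their proofs, the standard facts that we need \cite[Chapter~7]{BdH15}. They hold for both models. Let $w$ be any positive multiple of $\mu$, and write $w[f]=\sum_\sigma w(\sigma)f(\sigma)$ and $w[\cA]=w[\ind_\cA]$. An \emph{edge} is a pair $e=\{\sigma,\eta\}$ with $\sigma\sim\eta$. Its conductance is
\begin{equation}\label{eq:cond}
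  c_e=w(\sigma)\pi(\sigma,\eta)=(qN)^{-1}\min\{w(\sigma),w(\eta)\},
\end{equation}
so that $\sum_{e\ni\sigma}c_e\le w(\sigma)$. Orient the edges arbitrarily and let $\nabla_ef$ be the increment of $f$ along $e$. The Dirichlet form is
\[
  \cE(f,g)=\sum_ec_e\,\nabla_ef\,\nabla_eg=w[g\,(f-\pi f)],\qquad\cE(f)=\cE(f,f).
\]
For disjoint non-empty $\cA,\cB\subset\cS$, the \emph{equilibrium potential} $h=h_{\cA,\cB}$ equals $1$ on $\cA$, $0$ on $\cB$, and $\Prob_\sigma[\tau_\cA<\tau_\cB]$ elsewhere. The \emph{capacity} is
\begin{equation}\label{eq:cap}
  C=C(\cA,\cB)=w[\cA]\;\Prob_{\mu|\cA}[\tau_\cB<\tau_\cA].
\end{equation}
By the Markov property, $h-\pi h$ vanishes off $\cA\cup\cB$ and equals $\Prob_\sigma[\tau_\cB<\tau_\cA]$ on $\cA$. Hence
\begin{equation}\label{eq:green}
  \cE(h,f)=C\,\nu_{\cA,\cB}[f]\qquad\text{whenever }f=0\text{ on }\cB .
\end{equation}
In particular $\cE(h)=C$, and the Cauchy--Schwarz inequality gives the Dirichlet principle
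\begin{equation}\label{eq:dirichlet}
  C=\min\{\cE(f):f=1\text{ on }\cA,\ f=0\text{ on }\cB\}.
\end{equation}
The function $f(\sigma)=\Mean_\sigma[\tau_\cB]\ind_{\{\sigma\notin\cB\}}$ satisfies $f-\pi f=1$ off $\cB$, so $\cE(h,f)=w[h]$. Thus \eqref{eq:green} also gives
\begin{equation}\label{eq:time}
  \Mean_{\nu_{\cA,\cB}}[\tau_\cB]=w[h]/C .
\end{equation}
The numerator $w[h]$ is the \emph{harmonic sum}.

\subsubsection*{Outline}

Section~\ref{sec:cwp} proves a capacity bound and a Poincar\'e inequality for the CWP model, which give Theorem~\ref{thm:cwp}. Section~\ref{sec:dcwp} contains the only computation involving the law of $J$, and the proof of Theorem~\ref{thm:dcwp}. Section~\ref{sec:cap} treats the denominator of \eqref{eq:time}. Section~\ref{sec:harm} treats the numerator and proves Theorems~\ref{thm:tail} and~\ref{thm:mom}.

\section{Metastability for the CWP model}\label{sec:cwp}

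All we need to know about $F$ is the list of its local minima. The list is known \cite{EW90,Le22} and is quoted in \cite{DLPS25}. We include a proof for completeness.

\begin{proposition}\label{prop:minima}
  The local minima of $F$ on $\cP$ are the points $m_i$, $i\in\cI_\beta$. If $\beta_2<\beta<q$, then $F(m_1)<F(m_0)$.
\end{proposition}

\begin{proof}
  We have $F(x)=\sum_k\phi(x_k)$, where $\phi(u)=\beta^{-1}u\ln u-u^2/2$ is strictly convex below $1/\beta$ and strictly concave above. Since $\phi'(0+)=-\infty$, a local minimum $x$ has positive coordinates, so all $\phi'(x_k)$ are equal. By concavity at most one coordinate exceeds $1/\beta$, and by convexity those not exceeding $1/\beta$ coincide. Thus $x=x^i(s):=(1-s)m_0+s\delta_i$ for some $i$ and some $s\in[0,1)$. Now
  \[
    \frac{\mathrm d}{\mathrm ds}F(x^i(s))=\frac{q-1}{q\beta}\,s\,(\psi(s)-\beta),
    \qquad
    \psi(s)=\int_0^1\Bigl(\frac{q-1}{1+(q-1)ts}+\frac1{1-ts}\Bigr)\mathrm dt .
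  \]
  The function $\psi$ is strictly convex, with $\psi(0)=q$ and $\psi(1-)=\infty$. So the local minima along the segment are $s_*$ and, if $\beta<q$, also $0$.

  Conversely, $m_0$ is a local minimum for $\beta<q$, because $\phi$ is then convex near $1/q$. For $i\ge1$, the function $\phi'$ takes the same value at all coordinates of $m_i$, so the smaller coordinates lie below $1/\beta$. For $x$ near $m_i$, averaging the coordinates $x_k$, $k\ne i$, therefore does not increase $F$, and it produces a point $x^i(s)$ with $s$ near $s_*$. Hence $m_i$ is a local minimum.

  Finally, if $\beta_2<\beta<q$, then $q\ge3$ and
  \[
    F\Bigl(x^1\Bigl(\frac{q-2}{q-1}\Bigr)\Bigr)-F(m_0)
    =\frac{(q-2)^2}{2q(q-1)}\Bigl(\frac{\beta_2}\beta-1\Bigr)<0 .
  \]
  So the global minima are $m_1,\dots,m_q$ and not $m_0$.
\end{proof}

We normalise the annealed weights as $\tw=\me^{-\beta\widetilde H}$. We have $\abs{\cP_N}\le(N+1)^q$ and, by Stirling's formula,
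\begin{equation}\label{eq:Q}
  Q(x):=\tw[L_N^{-1}(x)]=\me^{-\beta NF(x)+o(N)},\qquad x\in\cP_N .
\end{equation}
Topological notions are relative to $\cP$. A connected component $U$ of a set $\{F<\ell\}$ is open and path-connected, and $F=\ell$ on $\partial U$.

\subsection{Proof of Theorem~\ref{thm:cwp}}

As in \cite[Proposition~2.3]{DLPS25}, we use sublevel sets for the numerator of \eqref{eq:rho} and downhill paths for the denominator. Because we allow factors $\me^{o(N)}$ instead of powers of $N$, the continuity of $F$ is enough for both.

\begin{lemma}\label{lem:barrier}
  We have $k_1>0$, and $\tC(\cM_j,\cM\setminus\cM_j)\le\me^{-k_1N+o(N)}\,\tw[\cM_j]$ for all $j\in\cI_\beta$.
\end{lemma}

\begin{proof}
  There are finitely many local minima, so each is strict, and therefore $k_1>0$. Let $\ell=F(m_j)+k_1/\beta$, and let $U$ be the component of $\{F<\ell\}$ containing $m_j$. No other local minimum lies in $U$, by the definition of $k_1$. None lies on $\partial U$, since points of $\partial U$ are limits of points with smaller $F$. For large $N$, the function $f=\ind_U\circ L_N$ thus equals $1$ on $\cM_j$ and $0$ on $\cM\setminus\cM_j$.

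  If $\nabla_ef\ne0$ and $\sigma\in e$, then $L_N(\sigma)$ is within $2/N$ of $\partial U$, so $F(L_N(\sigma))=\ell+o(1)$. By \eqref{eq:Q}, these configurations have total weight at most $\me^{-\beta N\ell+o(N)}=\me^{-k_1N+o(N)}\tw[\cM_j]$. This weight bounds $\tE(f)$, and \eqref{eq:dirichlet} concludes the proof.
\end{proof}

The next proof applies the classical path method \cite{HS88,DS91} to the root mean square of a function over the fibres of $L_N$.

\begin{proposition}[Poincar\'e inequality]\label{prop:poincare}
  For all $g\colon\cS\to\mathbb R$,
  \begin{equation}\label{eq:poincare}
    \tw[g^2]\le\me^{o(N)}\bigl(\tE(g)+\tw[g^2\ind_\cM]\bigr).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $G(x)\ge0$ be the root mean square of $g$ over $L_N^{-1}(x)$, so that $\tw[g^2]=\sum_xQ(x)G(x)^2$. Call $x,y\in\cP_N$ adjacent if $y-x=(\delta_k-\delta_l)/N$ for some $k\ne l$.

  \emph{Step 1: adjacent fibres.} For adjacent $x,y$, let $E$ be the set of edges between their fibres. By symmetry under permutations of the sites, each endpoint of a uniformly chosen edge of $E$ is uniform in its fibre. The triangle inequality in $\ell^2(E)$ gives the first inequality in
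  \begin{equation}\label{eq:step}
    Q(x)\bigl(G(x)-G(y)\bigr)^2\le\frac{Q(x)}{\abs{E}}\sum_{e\in E}(\nabla_eg)^2\le qN\me^\beta\,\tE(g).
  \end{equation}
  For the second, note that $\abs{E}\ge\abs{L_N^{-1}(x)}$ and $\abs{\nabla_e\widetilde H}\le1$. Hence $Q(x)/\abs{E}\le\tw(\sigma)\le qN\me^\beta\tc_e$, where $\sigma$ is the endpoint of $e$ in $L_N^{-1}(x)$.

  \emph{Step 2: a path to a minimum.} Fix $x\in\cP_N$, and let $U$ be the component of $\{F<F(x)+1/N\}$ containing $x$. The minimum of $F$ over $\overline U$ is not attained on $\partial U$, so $U$ contains a local minimum $m_i$. Join $x$ to $m_i$ by a curve in $U$, and mark points along it with consecutive distances at most $1/N$. Round them to nearest points of $\cP_N$, connect consecutive ones by shortest lattice paths, and erase loops. This gives a path $x=y_0,\dots,y_n=m_{i,N}$ of adjacent points, with $n<\abs{\cP_N}$, that stays within $O(1/N)$ of the curve. By uniform continuity, $F(y_l)\le F(x)+o(1)$. So $Q(x)\le\me^{o(N)}Q(y_l)$ for all $l$, by \eqref{eq:Q}.

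  \emph{Step 3: summation.} By the Cauchy--Schwarz inequality along this path,
  \[
    Q(x)G(x)^2\le(n+1)\,\me^{o(N)}
    \Bigl(\sum_{l<n}Q(y_l)\bigl(G(y_l)-G(y_{l+1})\bigr)^2+Q(y_n)G(y_n)^2\Bigr).
  \]
  The last term in the bracket equals $\tw[g^2\ind_{\cM_i}]$. Bound the others by \eqref{eq:step}, and sum over the polynomially many $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cwp}]
  For non-empty $\cX\subset\cS\setminus\cM$, inequality \eqref{eq:poincare} with $g=\tih_{\cX,\cM}$ gives $\tw[\cX]\le\me^{o(N)}\tC(\cX,\cM)$. By \eqref{eq:cap}, the annealed denominator in \eqref{eq:rho} is therefore at least $\me^{-o(N)}$. Lemma~\ref{lem:barrier} bounds the numerator, and we obtain $\tilde\varrho_N\le\me^{-k_1N+o(N)}$.
\end{proof}

\section{Metastability for the DCWP model}\label{sec:dcwp}

\subsection{Comparison of the two models}

We are free to choose the normalisation of the quenched weights, and we take
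\[
  w=\tw\,\me^{V},\qquad
  V(\sigma)=\frac\beta N\sum_{i<j}(J_{ij}-1)\Bigl(\ind_{\{\sigma_i=\sigma_j\}}-\frac12\Bigr).
\]
The term $-\frac12$, familiar from the Ising form of the Hamiltonian, contributes a factor independent of $\sigma$. So $w$ is a multiple of $\mu$. Put
\[
  D=\max_\sigma\abs{V(\sigma)},\qquad r_e=c_e/\tc_e,\qquad\alpha=\beta^2v/16 .
\]
By \eqref{eq:cond}, for $e=\{\sigma,\eta\}$ the ratio $r_e$ lies between $\me^{V(\sigma)}$ and $\me^{V(\eta)}$. Together with \eqref{eq:dirichlet}, this shows that
\begin{equation}\label{eq:crude}
  w(\sigma)/\tw(\sigma),\quad r_e,\quad C(\cA,\cB)/\tC(\cA,\cB)
  \quad\text{all lie in }[\me^{-D},\me^{D}].
\end{equation}
This uniform comparison, and its use for Theorem~\ref{thm:dcwp}, are taken from \cite{BdHMPS24,DLPS25}. Part (i) below is a version of \cite[Lemma~3.1]{DLPS25}. Part (ii) takes the place of an exceptional event.

\begin{lemma}\label{lem:disorder}
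  Fix $p\ge1$.
  \begin{enumerate}[(i)]
    \item Both $\norm{\me^{\pm V(\sigma)}}_p$ and $\norm{r_e^{\pm1}}_p$ are at most $\me^{\alpha p}+o(1)$.
    \item $\norm{\me^D}_p=\me^{o(N)}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) By Assumption~\ref{ass:J}, $\ln\mean[\me^{t(J_{12}-1)}]=vt^2/2+O(\abs{t}^3)$ as $t\to0$. For bounded deterministic coefficients $b_{ij}$ it follows that
  \[
    \ln\mean\Bigl[\exp\Bigl(\frac1N\sum_{i<j}b_{ij}(J_{ij}-1)\Bigr)\Bigr]
    =\frac v{2N^2}\sum_{i<j}b_{ij}^2+O(1/N).
  \]
  Fix $\lambda\in\mathbb R$ and an edge $e=\{\sigma,\eta\}$, and let $X=\me^{\lambda V(\sigma)}$ and $Y=\me^{\lambda V(\eta)}$. For $X$ all $\abs{b_{ij}}$ equal $\abs{\lambda}\beta/2$, so $\mean[X]=\me^{\alpha\lambda^2}+o(1)$. For each of $X^2$, $Y^2$ and $XY$, all but at most $N$ of the $\abs{b_{ij}}$ equal $\abs{\lambda}\beta$. So all three have expectation $\me^{4\alpha\lambda^2}+o(1)$, and $\norm{X-Y}_2=o(1)$. Since $r_e^\lambda\le X+\abs{X-Y}$, the claim follows on taking $\lambda=\pm p$.

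  (ii) For every fixed $p'\ge p$, part (i) gives
  \[
    1\le\norm{\me^D}_p\le\norm{\me^D}_{p'}
    \le\Bigl(\sum_\sigma\mean\bigl[\me^{p'V(\sigma)}+\me^{-p'V(\sigma)}\bigr]\Bigr)^{1/p'}=O(q^{N/p'}),
  \]
  and $p'$ can be taken arbitrarily large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dcwp}}

By \eqref{eq:cap} and \eqref{eq:crude}, every probability in \eqref{eq:rho} is within a factor $\me^{2D}$ of its annealed counterpart. Hence
\[
  \varrho_N\le\me^{4D}\tilde\varrho_N\le\me^{4D-k_1N+o(N)} .
\]
For each $\varepsilon>0$, Lemma~\ref{lem:disorder}(ii) gives $\prob[D>\varepsilon N]\le\me^{-\varepsilon N+o(N)}$. By the Borel--Cantelli lemma, $D/N\to0$ almost surely, and the theorem follows.\qed

\section{Capacity estimates for the DCWP model}\label{sec:cap}

The following argument is that of \cite{BMP21} and \cite[Proposition~4.3]{BdHMPS24}, with the Thomson principle written as a Cauchy--Schwarz inequality.

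\begin{proposition}\label{prop:cap}
  For fixed $p\ge1$ and all disjoint non-empty $\cA,\cB\subset\cS$,
  \[
    \norm[\big]{(C/\tC)^{\pm1}}_p\le\me^{\alpha p}+o(1).
  \]
\end{proposition}

\begin{proof}
  The numbers $\theta_e=\tc_e(\nabla_e\tih)^2/\tC$ are deterministic and sum to $1$. By \eqref{eq:dirichlet},
  \[
    C\le\cE(\tih)=\tC\sum_e\theta_er_e .
  \]
  By \eqref{eq:green} for the annealed chain and the Cauchy--Schwarz inequality,
  \[
    \tC^2=\Bigl(\sum_e\tc_e\,\nabla_e\tih\,\nabla_eh\Bigr)^2
    \le\cE(h)\sum_e\frac{\tc_e^{\,2}}{c_e}(\nabla_e\tih)^2
    =C\,\tC\sum_e\theta_er_e^{-1}.
  \]
  Thus $(C/\tC)^{\pm1}\le\sum_e\theta_er_e^{\pm1}$. Now apply Minkowski's inequality and Lemma~\ref{lem:disorder}(i).
\end{proof}

\section{Estimates of the harmonic sum}\label{sec:harm}

\subsection{The square root of the equilibrium potential}

The first lemma is a regularised form of the standard bound on $\cE(\sqrt f)$ by $\cE(f,\ln f)$; see \cite[Lemma~2.7]{DSC96}. It holds for both models and all pairs $(\cA,\cB)$. A similar trade-off between $\varepsilon$ and $\ln(1/\varepsilon)$ occurs in the localisation estimate of \cite[Lemma~3.3]{SS19}.

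\begin{lemma}\label{lem:sqrt}
  For every $\varepsilon>0$, we have $\cE(\sqrt h)\le C\ln(1+1/\varepsilon)+\varepsilon\,w[\cS]$.
\end{lemma}

\begin{proof}
  For $0\le a<b$,
  \[
    (\sqrt b-\sqrt a)^2\le\frac{(b-a)^2}{b}\le\frac{(b-a)^2}{b+\varepsilon}+\varepsilon
    \le(b-a)\ln\frac{b+\varepsilon}{a+\varepsilon}+\varepsilon .
  \]
  Summing over the edges gives $\cE(\sqrt h)\le\cE\bigl(h,\ln(1+h/\varepsilon)\bigr)+\varepsilon\,w[\cS]$. By \eqref{eq:green}, the first term on the right equals $C\ln(1+1/\varepsilon)$.
\end{proof}

From here on $(\cA,\cB)$ is as in Definition~\ref{def:regimes}. The next proposition is the main step of the paper.

\begin{proposition}\label{prop:harm}
  There are deterministic constants $\kappa>0$ and $N_0$ such that, for all $N\ge N_0$ and every realisation of $J$,
  \[
    \bigl(w[h]/w[\tih]\bigr)^{\pm1}\le\bigl(1+\me^{2D-\kappa N}\bigr)^2 .
  \]
\end{proposition}

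\begin{proof}
  We first check that, for some $\kappa>0$ and all large $N$,
  \begin{equation}\label{eq:small}
    \Gamma:=(N^2+1)\,\tC+\me^{-N^2}\tw[\cS]+\tw[\cM\setminus(\cA\cup\cB)]
    \le\me^{-3\kappa N}\tw[\cA].
  \end{equation}
  By \eqref{eq:cap}, $\tC\le\sum_{j:\cM_j\subset\cA}\tC(\cM_j,\cM\setminus\cM_j)$, so Lemma~\ref{lem:barrier} handles the first term. For the second, use $1\le\tw\le\me^{\beta N/2}$ and $\abs{\cS}=q^N$. The third term vanishes except in case (iii) with $\beta<q$. There it equals $\tw[\cM_0]$, which is exponentially smaller than $\tw[\cM_1]$ by Proposition~\ref{prop:minima} and \eqref{eq:Q}.

  Now let $g=\sqrt h-\sqrt{\tih}$. Lemma~\ref{lem:sqrt} with $\varepsilon=\me^{-N^2}$, together with \eqref{eq:crude}, gives
  \[
    \tE(g)\le2\me^D\cE(\sqrt h)+2\tE\bigl(\sqrt{\tih}\bigr)\le4\me^{2D}\,\Gamma .
  \]
  Since $\abs{g}\le1$ and $g=0$ on $\cA\cup\cB$, we also have $\tw[g^2\ind_\cM]\le\Gamma$. By \eqref{eq:poincare}, \eqref{eq:small} and \eqref{eq:crude}, for large $N$,
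  \[
    w[g^2]\le\me^D\,\tw[g^2]\le\me^{3D+o(N)}\,\Gamma\le\me^{4D-2\kappa N}w[\cA].
  \]
  The triangle inequality in $\ell^2(w)$ therefore yields
  \[
    \abs[\big]{w[h]^{1/2}-w[\tih]^{1/2}}\le\me^{2D-\kappa N}w[\cA]^{1/2}.
  \]
  Both $w[h]$ and $w[\tih]$ are at least $w[\cA]$, so the claim follows for both signs.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:tail} and~\ref{thm:mom}}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
  By \eqref{eq:time},
  \[
    R_N=Y_1Y_2Y_3,\qquad
    Y_1=\frac{w[h]}{w[\tih]},\qquad
    Y_2=\frac{w[\tih]}{\tw[\tih]},\qquad
    Y_3=\frac{\tC}{C}.
  \]
  For every fixed $p\ge1$ we have
  \[
    \norm{Y_1^{\pm1}}_p\le1+o(1),\qquad
    \norm{Y_2^{\pm1}}_p\le\me^{\alpha p}+o(1),\qquad
    \norm{Y_3^{\pm1}}_p\le\me^{\alpha p}+o(1).
  \]
  The first bound follows from Proposition~\ref{prop:harm} and Lemma~\ref{lem:disorder}(ii), and the third is Proposition~\ref{prop:cap}. For the second, write $Y_2=\sum_\sigma\theta_\sigma\me^{V(\sigma)}$ with the deterministic probability weights $\theta_\sigma=\tw(\sigma)\tih(\sigma)/\tw[\tih]$. By Jensen's inequality $Y_2^{-1}\le\sum_\sigma\theta_\sigma\me^{-V(\sigma)}$. Minkowski's inequality and Lemma~\ref{lem:disorder}(i) then give the bound for both signs.

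  Let $k\ge1/2$. Take $p'>\max\{k,1\}$ and define $p>2k\ge1$ by $1/k=1/p'+2/p$. By H\"older's inequality,
  \[
    \norm{R_N^{\pm1}}_k\le\norm{Y_1^{\pm1}}_{p'}\norm{Y_2^{\pm1}}_p\norm{Y_3^{\pm1}}_p
    \le\me^{2\alpha p}+o(1).
  \]
  Let $N\to\infty$ and then $p'\to\infty$, so that $p\to2k$. This gives the upper bound $\me^{4\alpha k}=\me^{k\beta^2v/4}$. The lower bound follows from the upper bound at $k=1/2$, because Jensen's inequality gives
  \[
    \norm{R_N^{\pm1}}_k\ge\exp\bigl(\pm\mean[\ln R_N]\bigr)\ge1/\norm{R_N^{\mp1}}_{1/2}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
  Put $k=2s/(\beta^2v)$, which is at least $1/2$. By Markov's inequality and Theorem~\ref{thm:mom},
  \[
    \limsup_{N\to\infty}\prob[\pm\ln R_N>s]
    \le\me^{-ks}\limsup_{N\to\infty}\mean[R_N^{\pm k}]
    \le\me^{-ks+k^2\beta^2v/4}=\me^{-s^2/(\beta^2v)} .
  \]
  Adding the bounds for the two signs gives \eqref{eq:tail}.
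\end{proof}

\end{document}
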